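# Oscillator representations and the simple smooth modules of the twisted Heisenberg–Virasoro algebra at level zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Zhao constructed generalized oscillator representations of the twisted Heisenberg–Virasoro algebra at nonzero level, and asked for a classification of all simple smooth modules. Tan, Yao and Zhao answered this at nonzero level. We prove an oscillator theorem at level zero, in the form of equivalences of categories, and use it to classify the simple smooth modules for every level-zero central character. At resonant characters there are simple modules that are neither of highest weight nor induced in the usual way. We also determine the submodule lattices of the reducible universal Whittaker modules of level zero, apart from one degenerate case.

## 1. Introduction

We work over $\mathbb C$. The twisted Heisenberg–Virasoro algebra $\mathfrak L$ has basis $L_n,I_n$ $(n\in\mathbb Z)$ together with central elements $z_1,z_2,z_3$. In the notation of [LZ], $L_n=-d_n$. A module is *smooth* if each vector is killed by $L_n$ and $I_n$ for $n\gg0$.

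On a simple module, $z_1,z_2,z_3$ and $I_0$ act by scalars. The scalar $z_3$ is the *level*. We say that a module has *character* $\chi=(c,\kappa,\mu)$ if $z_3=0$, $z_1=c$, $z_2=-\kappa$ and $I_0=\mu$ on it. The relations are then $[I_m,I_n]=0$ and
$$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m+n,0}\frac{m^3-m}{12}c,\qquad [L_m,I_n]=-nI_{m+n}+\delta_{m+n,0}(m^2+m)\kappa .$$
If $\kappa\ne0$, put $q=1+\mu/\kappa$. Call $\chi$ *integral* if $\kappa\neq0$ and $q\in\mathbb Z$, and *resonant* if in addition $q\ne0$. Let $\mathfrak p$ be the span of the $L_n$ with $n\ge0$, all the $I_n$, and the $z_i$. Write $U=U(\mathfrak L)$.

### Previous results

Lü and Zhao [LZ, Theorem 12] proved that a simple smooth module of nonzero level which contains a simple Heisenberg submodule is the tensor product of an oscillator module and a Virasoro module. They gave simplicity criteria for universal Whittaker modules [LZ, Theorem 15], and posed the problem of classifying all simple smooth modules. Tan, Yao and Zhao [TYZ, Main Theorem B] solved that problem at nonzero level. Mazorchuk and Zhao [MZ] had solved it for the Virasoro algebra.

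At level zero, Billig [Bi] determined the simple highest weight modules, and Adamović and Radobolja [AR1, AR2] gave free field realizations of highest weight and logarithmic modules. Chen and Guo [CG] and Gao [G] obtained simple modules by induction from finite-dimensional solvable subquotients; we follow the accounts of these two papers in [TYZ, XZ]. The Chen–Guo simplicity theorem assumes either that some $I_k$ with $k\ge1$ is injective, or that $(\kappa,\mu)\ne(0,0)$ and $\chi$ is not resonant. These results are sometimes cited as a classification at level zero [XZ]. Example 1 below shows that highest weight modules, Virasoro modules and modules induced from subalgebras of $\mathfrak p+\mathbb CL_{-1}$ do not exhaust the simple smooth modules.

### New results

A *commutative field* on a vector space is a series $a(z)=\sum a_nz^{-n-1}$ of commuting operators such that each vector is killed by $a_n$ for $n\gg0$. It has *order* $k$ if $a_k$ is bijective and every $a_n$ with $n>k$ is locally nilpotent. Such a field is invertible (§2).

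Let $\mathsf H$ be the algebra generated by $a_n,P_n$ $(n\in\mathbb Z)$ with
$$[a_m,a_n]=[P_m,P_n]=0,\qquad [P_m,a_n]=m\delta_{m+n,0}.$$
Put $P(z)=\sum P_nz^{-n-1}$, $I(z)=\sum I_nz^{-n-1}$ and $L(z)=\sum L_nz^{-n-2}$. We use three categories:

- $\mathcal H_k$: smooth $\mathsf H$-modules on which $a(z)$ has order $k$;
- $\mathcal C_k(\chi)$: smooth $\mathfrak L$-modules of character $\chi$ on which $I(z)$ has order $k$;
- $\mathcal R(\chi)$: smooth $\mathfrak L$-modules of character $\chi$ on which all $I_n$ with $n\ge1$ are locally nilpotent.

**Theorem A (oscillator theorem).** Put $\gamma=(c-2)/24$ and
$$L={:}aP{:}+\gamma\,(a'/a)'. \tag{1}$$

1. Suppose that $k\ge1$; or that $k=0$ and $\mu\notin\mathbb Z\kappa$; or that $k<0$ and $\kappa=\mu=0$. Then (1) and $I=a+\kappa a'/a$ define an isomorphism from the category of modules in $\mathcal H_k$ with $a_0=\mu+(k+1)\kappa$ onto $\mathcal C_k(\chi)$. A subspace is stable under $\mathsf H$ and $a_k^{-1}$ if and only if it is stable under $\mathfrak L$ and $I_k^{-1}$.
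2. Suppose that $\chi$ is integral. Consider graded modules $X=\bigoplus_{j\in\mathbb Z} X_j$ in $\mathcal H_{-q}$, with $\deg a_n=1$ and $\deg P_n=-1$. Then $X\mapsto X_0$, with the action given by (1) and $I=\kappa a'/a$, is an equivalence onto $\mathcal R(\chi)$.

Let $A_n$ be the $n$-th Weyl algebra, with generators $x_i,\partial_i$, and let $A=\bigcup_nA_n$. An $A\otimes R$-module is *smooth* if each vector is killed by almost all $\partial_i$. Let $\mathfrak g$ be the Lie algebra with basis $h,e,s$ and
$$[h,e]=e,\qquad [h,s]=-s,\qquad [e,s]=0,$$
and let $\mathfrak b=\mathfrak g/\mathbb Cs$.

**Theorem B.** Let $(\kappa,\mu)\ne(0,0)$. Then $\mathcal R(\chi)$ is equivalent to the category of smooth modules over

- $A\otimes\mathbb C[e]$, if $\chi$ is not resonant;
- $A\otimes U(\mathfrak g)$, if $q\in\mathbb Z_{<0}$;
- $A\otimes U(\mathfrak g)$ with $s$ acting locally nilpotently, if $q\in\mathbb Z_{>0}$.

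**Theorem C (classification).** The simple smooth modules of character $\chi$ form the following disjoint families.

**(I)** For each $k\ge1$, the modules $\operatorname{Ind}_{\mathfrak p}^{\mathfrak L}V$, where $V$ is a simple smooth $\mathfrak p$-module of character $\chi$ on which $I_k$ is injective and $I_n=0$ for $n>k$. The module $V$ is unique up to isomorphism. These modules all lie in $\mathcal C_k(\chi)$.

**(II)** If $(\kappa,\mu)\neq(0,0)$, the simple objects of $\mathcal R(\chi)$. They correspond bijectively to the simple smooth $A\otimes R$-modules, where
$$R=\mathbb C[e]\ \ (\chi\text{ not resonant}),\qquad R=U(\mathfrak g)\ \ (q\in\mathbb Z_{<0}),\qquad R=U(\mathfrak b)\ \ (q\in\mathbb Z_{>0}).$$
These are exactly the modules $Y\otimes\mathbb C[x_{n+1},x_{n+2},\dots]$ with $Y$ simple over $A_n\otimes R$. For a given $n$, the module $Y$ is unique up to isomorphism.

**(III)** If $\kappa=\mu=0$, for each $k<0$, the $\mathfrak L$-socles of the modules $X\in\mathcal H_k$ such that $a_0X=0$, $X$ is simple over $\mathsf H[a_k^{-1}]$, and the chain
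$$Uv\supseteq UI_kv\supseteq UI_k^2v\supseteq\cdots$$
stabilizes for one (equivalently, every) nonzero $v\in X$. The socle is the stable term, and it determines $X$.

**(IV)** If $\kappa=\mu=0$, the simple smooth Virasoro modules of central charge $c$, with all $I_n$ acting as zero.

Thus every simple smooth module of level zero is a Virasoro module, an oscillator module as in Theorem A, or the socle of one.

Theorems A and B, the resonant cases of (II), family (III), and Theorem D below are the new contributions. We do not claim novelty for the modules in (I), (IV) or the nonresonant case of (II).

Together with [TYZ], Theorem C answers the problem of [LZ]. As in [MZ, LZ], the answer is a reduction to simple modules over finitely generated algebras. By (II), no answer can avoid the simple modules over all the Weyl algebras. In (III) the parameters are subject to a chain condition, which we do not simplify further.

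For $m\ge1$, let $\varphi$ be a character of $\operatorname{span}\{L_n\ (n\ge m),\ I_n\ (n\ge0),\ z_i\}$ with $\varphi(z_3)=0$. Then $\varphi(L_n)=0$ for $n>2m$ and $\varphi(I_n)=0$ for $n>m$. Let $W_\varphi$ be the induced $\mathfrak L$-module, and let $\chi$ be its character. By [LZ, Theorem 15(2)], $W_\varphi$ is reducible exactly when $\varphi(I_m)=0$.

**Theorem D (Whittaker modules).** Suppose $\varphi(I_m)=0$. Let $k$ be the largest $n\geq1$ with $\varphi(I_n)\ne0$. If there is none, put $k=0$ and assume $(\kappa,\mu)\neq(0,0)$. The submodule lattice of $W_\varphi$ is isomorphic to the lattice of

1. left ideals of $A_{m-k-1}\otimes\mathbb C[e]$, if $k\ge1$ or $\chi$ is not resonant;
2. left ideals of $A_{m-1}\otimes U(\mathfrak b)$, if $k=0$ and $q\in\mathbb Z_{>0}$;
3. left ideals of $A_{m-2}\otimes U(\mathfrak g)$, if $k=0$ and $q\in\mathbb Z$, $-m<q<0$;
4. left ideals of $A_{m-1}\otimes U(\mathfrak g)$ containing $e-\sum_{i\ge0}\beta_i\varphi(L_{i-q})$, if $k=0$ and $q\in\mathbb Z_{\le-m}$. Here $\sum\beta_iz^i=(1+x_1z+\dots+x_{m-1}z^{m-1}+sz^m)^{-1}$.

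Some ingredients have precedents. Inverting a commutative field is familiar from [MSV]. The exponential fields in §4.2, and the operators $s$ and $e$, are related to the lattice fields and screening operators of [AR1, AR2]. Describing simple modules as socles of localizations goes back to Block [Bl]. The main new step is Proposition 3, which recovers the oscillators inside an arbitrary module.

## 2. Preliminaries

The first lemma is the standard algebraic Stone–von Neumann theorem.

**Lemma 1.** Let operators $t_i,D_i$ on $M$ satisfy the Weyl relations, with $[D_i,t_j]=\delta_{ij}$. Suppose that each $D_i$ is locally nilpotent and that each vector is killed by almost all $D_i$. Put $T=\bigcap_i\ker D_i$. Then $M=\mathbb C[t_i]\otimes T$, with $D_i=\partial/\partial t_i$. In particular, $M\mapsto T$ is an equivalence from such modules to vector spaces.

*Proof.* The operator $\Pi=\sum_\alpha(-1)^{|\alpha|}t^\alpha D^\alpha/\alpha!$ is a finite sum on each vector and maps $M$ into $T$. We have $v=\sum_\alpha t^\alpha\Pi D^\alpha v/\alpha!$. Applying the $D^\alpha$ shows that $\mathbb C[t_i]\otimes T\to M$ is injective. ∎

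We call the passage from $M$ to $T$ *removing the pairs* $(t_i,D_i)$.

**Calculus of commutative fields.** Let $C$ be a commutative unital algebra of operators on $M$. For finite $F\subset M$, put $C_F=C/\operatorname{Ann}_C(F)$. Then $\widehat C=\varprojlim C_F$ is the algebra of operators that agree with an element of $C$ on each finite set. Every $C$-stable subspace is $\widehat C$-stable.

The fields with modes in $\widehat C$ form the commutative differential algebra
$$K=\varprojlim C_F((z)).$$
Its product is the normally ordered product.

Suppose that an operator $D$ satisfies $[D,C]\subset C$. Then $\operatorname{ad}D$ maps $\operatorname{Ann}(F\cup DF)$ into $\operatorname{Ann}(F)$. It therefore acts on $K$ as a derivation commuting with $d/dz$.

Now let $a$ have order $k$, and let $C$ contain its modes and $a_k^{-1}$. In $C_F$, the $a_n$ with $n>k$ are nilpotent and almost all zero, so they generate a nilpotent ideal $\mathfrak n$. Thus $a=a_+(1+\nu)$, where $a_+=\sum_{n\le k}a_nz^{-n-1}$ is a unit and $\nu\in\mathfrak n((z))$. Hence $a$ is invertible in $K$.

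Write $\rho=a'/a=\sum\rho_nz^{-n-1}$. Since $\rho=a_+'/a_++(\log(1+\nu))'$, in every $C_F$ we have
$$\rho_0=-k-1,\qquad \rho_n\in\mathfrak n\quad(n\ge1). \tag{2}$$
In particular, if $a_nv=0$ for all $n>k$, then $\rho_nv=0$ for all $n\ge1$.

In commutators with $L_m$ we write $f=z^{m+1}$. We call $a$ *primary* if
$$[L_m,a]=(fa)'\quad\text{for all }m, \tag{3}$$
that is, $[L_m,a_n]=-na_{m+n}$. The derivation property then gives
$$[L_m,\rho]=(f\rho)'+f''. \tag{4}$$
The relation between $L$ and $I$ in $\mathfrak L$ reads
$$[L_m,I]=(fI)'+\kappa f''. \tag{5}$$

## 3. Recovering the oscillators

We use the following standard facts [Li; K, Chapters 2–3]. Mutually local fields on a vector space generate a vertex algebra of fields. In it $\partial=d/dz$, $x_{(-1)}y={:}xy{:}$, and commutators of modes are encoded by $[x_\lambda y]=\sum_{n\ge0}\lambda^nx_{(n)}y/n!$. We have skew-symmetry, $[y_\lambda x]=-[x_{-\lambda-\partial}y]$, and Wick's formula
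$$[x_\lambda{:}yw{:}]={:}[x_\lambda y]w{:}+{:}y[x_\lambda w]{:}+\int_0^\lambda[[x_\lambda y]_\sigma w]\,d\sigma .$$

Fix a commutative field $a$ of order $k$ on $M$, and put $b=a^{-1}$. A *partner* of $a$ is a field $P$ such that the $a_n,P_n$ satisfy the relations of $\mathsf H$. Equivalently, $[P_\lambda a]=\lambda$ and $[P_\lambda P]=0$.

**Lemma 2.** Let $Z$ be either a partner of $a$ or a Virasoro field for which $a$ is primary. Then $a,b,Z$ generate a vertex algebra $\mathcal V$ of fields, and $x\mapsto{:}ax{:}$ is a bijection of $\mathcal V$.

*Proof.* The derivation property gives $[P_m,b]=-mz^{m-1}b^2$ in the first case and $[L_m,b]=fb'-f'b$ in the second. So $a,b,Z$ are mutually local.

Let $\mathcal V_0$ be the commutative differential algebra generated by $a$ and $b$. Let $\mathcal V_r$ be the span of the elements $Z_{(n_1)}\cdots Z_{(n_j)}y$ with $j\le r$ and $y\in\mathcal V_0$, and put $\mathcal V_{-1}=0$.

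We have $[Z_\lambda\mathcal V_0]\subset\mathcal V_0[\lambda]$. So the commutator of a mode of $Z$ with a mode of an element of $\mathcal V_0$ is a sum of modes of elements of $\mathcal V_0$. It follows that these modes preserve each $\mathcal V_r$, and that $\mathcal V=\bigcup_r\mathcal V_r$. Moreover, for $y\in\mathcal V_0$ and $n\ge0$, the mode $y_{(n)}$ kills $\mathcal V_0$, and so maps $\mathcal V_r$ into $\mathcal V_{r-1}$.

Taking the $(-1)$-mode of ${:}ab{:}=1$ gives
$$a_{(-1)}b_{(-1)}=1-\sum_{n\ne-1}a_{(n)}b_{(-n-2)} .$$
Each term of the sum contains a nonnegative mode, so the sum lowers the filtration. Hence $a_{(-1)}b_{(-1)}$ is bijective. Its two factors commute, so $a_{(-1)}$ is bijective. ∎

**Proposition 3.** Formula (1) is a bijection from the partners of $a$ onto the Virasoro fields of central charge $c$ for which $a$ is primary. A subspace stable under all $a_n$ and $a_k^{-1}$ is $P$-stable if and only if it is $L$-stable. If $M$ is $\mathbb Z$-graded and $a$ has degree $1$, then $L$ has degree $0$ if and only if $P$ has degree $-1$.

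*Proof.* Suppose $a$ is primary for a Virasoro field $L$. By (4), $[L_\lambda\rho]=(\partial+\lambda)\rho+\lambda^2$, and therefore
$$[L_\lambda\rho']+[\rho'_\lambda L]=(\partial+2\lambda)\rho'+2\lambda^3 .$$
So adding $\gamma\rho'$ to $L$ raises the central charge by $24\gamma$ and keeps $a$ primary. We may therefore assume $c=2$ and $\gamma=0$.

If $P$ is a partner, then ${:}aP{:}$ is the usual Virasoro field of a rank two Heisenberg algebra. It has central charge $2$, and $a$ is primary for it.

Conversely, let $L$ be given. By Lemma 2, the vertex algebra generated by $a,b,L$ contains a unique $P$ with ${:}aP{:}=L$. We show that $P$ is a partner, using the injectivity of $a_{(-1)}$ three times.

First, ${:}a[a_\lambda P]{:}=[a_\lambda L]=\lambda a$. Hence $[a_\lambda P]=\lambda$, and so $[P_\lambda a]=\lambda$.

Second, Wick's formula for $[L_\lambda{:}aP{:}]$ gives
$$(\partial+2\lambda){:}aP{:}+\frac{\lambda^3}{6}={:}((\partial+\lambda)a)P{:}+{:}a[L_\lambda P]{:}+\int_0^\lambda(\lambda-\sigma)\sigma\,d\sigma .$$
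The integral equals $\lambda^3/6$. Hence $[L_\lambda P]=(\partial+\lambda)P$, and so $[P_\lambda L]=\lambda P$.

Third,
$$\lambda P=[P_\lambda{:}aP{:}]=\lambda P+{:}a[P_\lambda P]{:},$$
so $[P_\lambda P]=0$.

If $\widetilde P$ is any partner with ${:}a\widetilde P{:}=L$, then the vertex algebra generated by $a,b,\widetilde P$ contains $L$, and hence $P$. Lemma 2 for that algebra gives $\widetilde P=P$.

The triples $a,b,L$ and $a,b,P$ generate the same vertex algebra of fields. This proves the assertion on subspaces.

For the last assertion, let $\tau$ act by $2^j$ in degree $j$. Then $2\tau P\tau^{-1}$ is a partner of $a$ with Virasoro field $\tau L\tau^{-1}$. By the bijection, $\tau L\tau^{-1}=L$ if and only if $2\tau P\tau^{-1}=P$. ∎

We record the action (1) on a vector $v$ with $a_jv=0$ for all $j>k$:
$$L_nv=\sum_{i\ge0}a_{k-i}P_{n-k+i}v-\gamma(n+1)\rho_nv+\delta_{n,0}\,\varepsilon_kv . \tag{6}$$
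Here $\varepsilon_k$ is a normal ordering constant, and $\varepsilon_{-1}=0$. By (2), only the first sum remains when $n\ge1$.

## 4. Proof of Theorem A

### 4.1. Part 1

If $\kappa=0$, then $I=a$. If $\kappa\ne0$, we use the following change of variables.

**Lemma 4.** Let $\kappa\neq0$. Suppose that $k\ge1$, or that $k=0$ and $\mu\notin\mathbb Z\kappa$. Then $a\mapsto I=a+\kappa a'/a$ is a bijection from the commutative fields of order $k$ on $M$ with $a_0=\mu+(k+1)\kappa$ onto those of order $k$ with $I_0=\mu$. The algebras generated by $\{a_n,a_k^{-1}\}$ and by $\{I_n,I_k^{-1}\}$ have the same completion $\widehat C$. For any operators $L_m$, relations (3) and (5) are equivalent.

*Proof.* By (2), the field $a+\kappa\rho$ has order $k$ and zero mode $\mu$.

Conversely, let $I$ be given. Let $C$ be any commutative algebra of operators containing its modes and $I_k^{-1}$. Consider the operator
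$$\nabla=\kappa\frac d{dz}+I(z)\quad\text{on } C_F((z)).$$
Let $\mathfrak n\subset C_F$ be the nilpotent ideal generated by the $I_n$ with $n>k$. Modulo $\mathfrak n$,
$$\nabla z^j=u_jz^{j-k-1}+(\text{higher powers of }z),$$
where $u_j=I_k$ if $k\ge1$, and $u_j=\mu+j\kappa$ if $k=0$. Each $u_j$ is a unit. So $\nabla$ is bijective on every $(\mathfrak n^i/\mathfrak n^{i+1})((z))$, hence on $C_F((z))$, and hence on $K$.

Put $\xi=\nabla^{-1}1$. Modulo $\mathfrak n$, it is $z^{k+1}$ times an invertible power series. Thus $a=\xi^{-1}$ has order $k$, with $a_n\in\mathfrak n$ for $n>k$. The equation $\nabla(a^{-1})=1$ is equivalent to $I=a+\kappa a'/a$. This proves the existence and uniqueness of $a$, and the equality of the completions. The value of $a_0$ follows from (2).

Relation (3) implies (5) by (4). Now assume (5). Apply $\operatorname{ad}L_m$ and $d/dz$ in turn to $\nabla\xi=1$. The two resulting identities give
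$$\nabla[L_m,\xi]=-\big((fI)'+\kappa f''\big)\xi=\nabla(f\xi'-f'\xi).$$
Hence $[L_m,\xi]=f\xi'-f'\xi$, which gives (3). ∎

Lemma 4 and Proposition 3 give a bijection between the two kinds of module structure on any vector space, together with the assertion on subspaces. The bijection commutes with finite direct sums. Applying the assertion on subspaces to graphs of linear maps shows that the morphisms agree. This proves part 1.

### 4.2. Part 2

By Proposition 3, a graded object of $\mathcal H_{-q}$ is the same as a *graded pair*: a graded space $X$ with a Virasoro field $L$ of degree $0$ and central charge $c$, and a primary commutative field $a$ of degree $1$ and order $-q$. By (2) and (4), setting $I=\kappa\rho$ makes $X_0$ an object of $\mathcal R(\chi)$. We construct an inverse functor.

Let $M\in\mathcal R(\chi)$, and let $C$ be generated by the $I_n$. The field
$$E(z)=\exp\Big(-\sum_{n>0}\frac{I_nz^{-n}}{\kappa n}\Big)\exp\Big(\sum_{n>0}\frac{I_{-n}z^{n}}{\kappa n}\Big)$$
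is defined in $K$, because the first exponent is nilpotent in each $C_F((z))$. Its constant coefficient $E_0$ is $1$ plus a nilpotent in each $C_F$. Put
$$y=z^{q-1}E/E_0=\sum y_nz^{-n-1}.$$
Then $y$ has order $-q$, $y_{-q}=1$, and $\kappa y'/y=I$. These properties determine the commutative field $y$, since the ratio of two such fields has derivative zero. Also, by the formula for $E$ and by (2),
$$I_nv=0\ \text{ for all }n\ge1\iff y_nv=0\ \text{ for all }n>-q. \tag{7}$$

By (5), the field $([L_m,y]-(fy)')/y$ has derivative zero. So $[L_m,y]=(fy)'-\theta_my$ for some $\theta_m\in\widehat C$. Comparing coefficients of $z^{q-1}$ gives $\theta_m=qy_{m-q}$. Thus
$$[L_m,y_n]=-ny_{m+n}-qy_{m-q}y_n,$$
and consequently
$$[L_m,\theta_n]-[L_n,\theta_m]=(m-n)\theta_{m+n}.$$
On $X=\mathbb C[u^{\pm1}]\otimes M$, graded by powers of $u$, define
$$a=uy,\qquad L_m(u^jv)=u^j(L_m+j\theta_m)v. \tag{8}$$
The two preceding identities show that $a$ is primary and that $L$ is a Virasoro field of central charge $c$. It is a field because $\theta_mv=0$ for $m\gg0$. So $X$ is a graded pair with $X_0=M$, and it depends functorially on $M$.

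Every graded pair arises in this way from $X_0$. Indeed, $u=a_{-q}$ is bijective of degree $1$, so $X=\mathbb C[u^{\pm1}]\otimes X_0$. The uniqueness of $y$ gives $u^{-1}a=y$. Finally, $[L_m,u]=qa_{m-q}=\theta_mu$ forces (8). ∎

## 5. Proof of Theorem B

**Nonintegral characters.** Here $\mu\notin\mathbb Z\kappa$, so $\mathcal R(\chi)=\mathcal C_0(\chi)$. By Theorem A(1), this is the category of smooth $\mathsf H$-modules with $a_0=\mu+\kappa$ and with $a_n$ locally nilpotent for $n\ge1$. Remove the pairs $(P_{-n}/n,\,a_n)$ for $n\ge1$. What remains is an arbitrary smooth $A\otimes\mathbb C[e]$-module, with
$$x_i=a_{-i},\qquad \partial_i=P_i/i,\qquad e=P_0 .$$

**Integral characters.** Use Theorem A(2), and put
$$u=a_{-q},\qquad y_n=u^{-1}a_n,\qquad p_n=uP_n .$$
Since $u$ is invertible of degree $1$, graded $\mathsf H[u^{-1}]$-modules are equivalent to modules over the degree zero subalgebra. The conditions defining $\mathcal H_{-q}$ become the following: each vector is killed by $y_n$ and $p_n$ for $n\gg0$, and $y_n$ is locally nilpotent for $n>-q$.

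If $q=0$, then $u$ is central and the degree zero subalgebra is isomorphic to $\mathsf H/(a_0-1)$. We conclude as in the nonintegral case.

Let $q\ne0$, and put $\eta=p_q/q$, so that $[\eta,u]=u$. By the PBW theorem, the degree zero subalgebra is generated by $\eta$, the $y_n$ with $n\ne-q$, and the $p_m$ with $m\ne q$. Its defining relations say that the $y_n$ commute, that the $p_m$ commute, and that
$$[p_m,y_n]=m\delta_{m+n,0},\qquad[\eta,y_n]=-y_n,\qquad[\eta,p_m]=p_m .$$

Remove the pairs $(p_{-n}/n,\,y_n)$ for $n>-q$, $n\ne0$. The operator $\eta$ preserves the resulting space $T$. On $\mathbb C[p_{-n}]\otimes T$ it acts as $\deg\otimes1+1\otimes\eta$. So passing to $T$ is again an equivalence.

The operators remaining on $T$ are $\eta$, $e=p_0$, $s=y_0$, and the Weyl pairs
$$x_i=y_{-q-i},\qquad\partial_i=\frac{p_{q+i}}{q+i}\qquad(i\ge1,\ i\ne-q).$$
By smoothness, $h=\eta+\sum_ix_i\partial_i$ is a well-defined operator on $T$. It commutes with all $x_i$ and $\partial_i$, and $h,e,s$ satisfy the relations of $\mathfrak g$. This substitution is reversible.

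Apart from smoothness, the only remaining condition is that $s=y_0$ be locally nilpotent when $0>-q$. If $q<0$, renumbering the pairs identifies their algebra with $A$. ∎

## 6. Proof of Theorem C

Let $M$ be simple and smooth of character $\chi$. Since $[I_n,[I_n,\mathfrak L]]$ acts as zero, the vectors killed by a power of $I_n$ form a submodule. So each $I_n$ is either injective or locally nilpotent, and it is locally nilpotent for $n\gg0$. Put
$$k=\sup\{n: I_n\text{ is injective on }M\}\in\mathbb Z\cup\{-\infty\}.$$
The following four cases are disjoint and exhaustive.

### Case I: $k\ge1$

We use the leading term argument of [MZ, CG]. Let $V$ be any $\mathfrak p$-module of character $\chi$ on which $I_k$ is injective and $I_n=0$ for $n>k$. The PBW filtration of $\operatorname{Ind}V$ has associated graded space $\mathbb C[L_{-1},L_{-2},\dots]\otimes V$.

Let $w$ have degree $d\ge1$ and symbol $\bar w$. Let $j$ be maximal such that $L_{-j}$ occurs in $\bar w$. For $i\le j$ we have $[I_{k+j},L_{-i}]=(k+j)I_{k+j-i}$, which kills $V$ when $i<j$. Hence $I_{k+j}w$ has degree $d-1$ and symbol
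$$(k+j)\Big(\frac{\partial}{\partial L_{-j}}\otimes I_k\Big)\bar w\ne0 .$$
So every nonzero submodule of $\operatorname{Ind}V$ meets $V$, and $V$ is the joint kernel of the $I_n$ with $n>k$. In particular, $\operatorname{Ind}V$ is simple if and only if $V$ is, and it determines $V$. It is smooth when $V$ is.

Now let $V\subset M$ be the joint kernel of the $I_n$ with $n>k$. It is $\mathfrak p$-stable, and it is nonzero by smoothness and local nilpotence. The map $\operatorname{Ind}V\to M$ is injective by the above, and hence bijective. So $V$ is simple.

The nonzero subspace $I_kV$ is $\mathfrak p$-stable, so $I_k$ is bijective on $V$. It is therefore bijective on $\operatorname{gr}M$, and so on $M$. Thus $M\in\mathcal C_k(\chi)$.

For completeness we recall the reduction to finite dimension. Choose $N\ge k$ such that
$$Y=\{v\in V:L_nv=0\text{ for all }n>N\}\neq0 .$$
Then $Y$ is a module over $\mathfrak p_N=\operatorname{span}\{L_n\ (n\ge0),\ I_n\ (n\ge k-N),\ z_i\}$, which acts through a finite-dimensional solvable quotient. We have
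$$\operatorname{Ind}_{\mathfrak p_N}^{\mathfrak p}Y=\mathbb C[I_{k-N-j}:j\ge1]\otimes Y.$$
If $j$ is the largest index occurring in an element $w$ of this module, then
$$L_{N+j}w=(N+j-k)\,I_k\,\frac{\partial w}{\partial I_{k-N-j}}\ne0.$$
As before, $V=\operatorname{Ind}_{\mathfrak p_N}^{\mathfrak p}Y$, and such an induced module is simple exactly when $Y$ is.

### Case II: $k\le0$ and $(\kappa,\mu)\neq(0,0)$

This case is equivalent to $M\in\mathcal R(\chi)$. That category is closed under subquotients, so Theorem B applies. If $q\in\mathbb Z_{>0}$, then $\ker s$ is a nonzero submodule, so $s=0$ on a simple module.

In a simple smooth $A\otimes R$-module, some nonzero vector is killed by all $\partial_i$ with $i>n$, for some $n$. These $\partial_i$ are then locally nilpotent on the whole module. Lemma 1 gives the stated form, the uniqueness of $Y$, and the converse.

### Case III: $\kappa=\mu=0$ and $-\infty<k<0$

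The powers of $I_k$ form an Ore set, since $\operatorname{ad}I_k$ is locally nilpotent. So $M$ embeds in $X=M[I_k^{-1}]$, where
$$L_mI_k^{-r}=I_k^{-r}L_m+rk\,I_k^{-r-1}I_{m+k}. \tag{9}$$
This formula shows that $X$ is smooth, so $X\in\mathcal C_k(\chi)$. Every nonzero submodule of $X$ meets $M$ and therefore contains it. So $M=\operatorname{Soc}X$, and by Theorem A(1), $X$ is simple over $\mathsf H[a_k^{-1}]$.

Conversely, let $X\in\mathcal H_k$ be simple over $\mathsf H[a_k^{-1}]$ with $a_0=0$, and let $0\ne v\in X$. Let $M'$ be a nonzero $\mathfrak L$-submodule. By (9), the subspace $\bigcup_rI_k^{-r}M'$ is stable under $\mathfrak L$ and $I_k^{-1}$. By Theorem A(1), it equals $X$. Hence $M'\supseteq UI_k^rv$ for $r\gg0$.

It follows that $X$ has a simple submodule if and only if the chain $UI_k^rv$ stabilizes. The stable term is then the only simple submodule, and its localization is $X$.

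### Case IV: $\kappa=\mu=0$ and $k=-\infty$

All $I_n$ are locally nilpotent, and we must show that they vanish. Suppose $I_nv\ne0$. By simplicity, $v=xv$ for some $x\in UI_n$. Hence $v=x^rv$ for every $r$.

Write $x$ as a combination of words in the $L_j$ and $I_j$, each containing at least one letter $I$. Choose $B\geq1$ such that in each word the absolute values of the indices sum to at most $B$.

Expand $x^r$ and move the letters $I$ to the right using $I_jL_i=L_iI_j+jI_{i+j}$. This preserves the number of letters $I$ and does not increase the sum of the absolute values of the indices. So $x^rv$ is a sum of terms
$$u'I_{n_1}\cdots I_{n_t}v,\qquad u'\in U,\quad t\ge r,\quad\sum_i|n_i|\le Br .$$

In each term, at least $r/2$ of the indices satisfy $|n_i|\le2B$. The finitely many operators $I_j$ with $|j|\le2B$ commute and are locally nilpotent, so every sufficiently long product of them kills $v$. Thus $x^rv=0$ for large $r$, a contradiction. ∎

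## 7. Proof of Theorem D

The operators $I_n-\varphi(I_n)$, for $n\ge1$, are locally nilpotent on $W_\varphi$. So $W_\varphi$ and all its submodules lie in $\mathcal C_k(\chi)$ if $k\ge1$, and in $\mathcal R(\chi)$ if $k=0$. In that category, $W_\varphi$ represents the functor of vectors $w$ satisfying
$$I_nw=\varphi(I_n)w\quad(n\ge1),\qquad L_nw=\varphi(L_n)w\quad(n\ge m). \tag{10}$$
We rewrite these equations in terms of oscillators. Put $r=m-k\ge1$.

**Step 1: $k\ge1$, or $\chi$ is not integral.** By (2) and the proof of Lemma 4, the first equations in (10) are equivalent to $a_nw=\varphi(I_n)w$ for $n\ge1$. By (6), the remaining equations then read
$$\sum_{i\ge0}a_{k-i}P_{n-k+i}w=\varphi(L_n)w\qquad(n\ge m).$$
This triangular system is equivalent to
$$P_\ell w=g_\ell w\quad(\ell\ge r),\qquad g_\ell=\sum_{i\ge0}\beta_i\,\varphi(L_{\ell+k+i}).$$
Here $\sum\beta_iz^i$ is the inverse of $\sum_{i\ge0}a_{k-i}z^i$, with $a_0,\dots,a_k$ replaced by their eigenvalues on $w$.

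The cyclic $\mathsf H$-module defined by these relations and by $a_0=\mu+(k+1)\kappa$ lies in $\mathcal H_k$. It represents the same functor, so it corresponds to $W_\varphi$. The operator $a_k$ is locally finite on it, so all its submodules are $a_k^{-1}$-stable. By Theorem A(1), the two submodule lattices agree.

Remove the pairs $(P_{-n}/n,\ a_n-\varphi(I_n))$ for $n\ge1$. Put $x_i=a_{-i}$, $\pi_\ell=P_\ell=\ell\partial_\ell$ and $e=P_0$. We obtain the cyclic $A\otimes\mathbb C[e]$-module with relations
$$(\pi_\ell-g_\ell)w=0\qquad(\ell\ge r). \tag{11}$$

**Step 2: $k=0$ and $\chi$ is integral.** In the notation of §5, put $x_i=y_{-q-i}$ for all $i\ge0$ and $\pi_\ell=p_{q+\ell}$. Then $x_0=1$. For $\ell\geq1$ we have $\pi_\ell=(q+\ell)\partial_\ell$, with one exception: if $q<0$, then $\pi_{-q}=e$ and $x_{-q}=s$.

By (7), the first equations in (10) say that $w\in T$, and also that $sw=0$ if $q>0$. By (6), the others say that $\sum_{i\ge0}x_i\pi_{n+i}w=\varphi(L_n)w$ for $n\ge m$.

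So under Theorem B, $W_\varphi$ corresponds to the cyclic module with relations (11), together with $sw=0$ if $q>0$. The $g_\ell$ are defined as in Step 1, now with $\sum\beta_iz^i=(\sum_{i\geq0}x_iz^i)^{-1}$.

**Step 3: removing the $g_\ell$.** Recall that $\varphi(L_n)=0$ for $n>2m$. In both steps it follows that $g_\ell$ is a polynomial in the $x_j$ with $1\le j\le2r-\ell$, and that $g_\ell=0$ for large $\ell$.

Let $S$ be the set of $\ell\ge r$, omitting the exceptional index $-q$ of Step 2 if it occurs. For $\ell\in S$, write $\pi_\ell=\nu_\ell\partial_\ell$ with $\nu_\ell\in\mathbb C^*$. Define the polynomial
$$G=\sum_{\ell\in S}\nu_\ell^{-1}\int_0^{x_\ell}g_\ell\,dx_\ell .$$
The $\ell$-th summand involves only $x_\ell$ and the $x_j$ with $j<r$. Hence $\nu_\ell\,\partial G/\partial x_\ell=g_\ell$ for all $\ell\in S$.

The derivation $\operatorname{ad}G$ is locally nilpotent. The automorphism $\exp(-\operatorname{ad}G)$ fixes $e$, $s$ and all $x_j$, and it sends $\pi_\ell-g_\ell$ to $\pi_\ell$ for $\ell\in S$. After twisting by it, the relations (11) with $\ell\in S$ become $\partial_\ell w=0$.

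Now remove the pairs $(x_\ell,\partial_\ell)$ for $\ell\in S$. There remain $r-1$ Weyl pairs, or $r-2$ in case 3. The only remaining relations are $sw=0$ in case 2 and $(e-g_{-q})w=0$ in case 4. This gives the four lattices. ∎

All the functors used are equivalences. So in cases 1–3, the isomorphism classes of simple quotients of $W_\varphi$ correspond bijectively to those of all simple modules over the algebra listed.

## 8. Examples

**Example 1: a simple module that is not induced.** Let $q\ge2$ be an integer. Let $Y=\mathbb C[h]$ be the simple $\mathfrak b$-module with $(eg)(h)=g(h-1)$. Let $M$ be the simple module in family (II) corresponding to $T=\mathbb C[x_1,x_2,\dots]\otimes Y$.

*Then $M$ is not a highest weight module, and it is not induced from any subalgebra of $\mathfrak q=\mathfrak p+\mathbb CL_{-1}$.*

*Proof.* Use the notation of Step 2 in §7, so that $\pi_0=q\eta$ and $\pi_{-q}=e$. By (7), $T$ is the joint kernel in $M$ of the $I_n$ with $n\ge1$. Inverting (6) gives, for $v\in T$ and $n\in\mathbb Z$,
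$$\pi_nv=\sum_{i\ge0}\beta_i(L_{n+i}-f_{n+i})v. \tag{12}$$
Here $\beta_0=1$, and the $\beta_i$ and $f_j$ lie in the completion $\widehat C$ of the algebra generated by the $I_n$. Also $f_j=0$ for $j>0$, and $f_0$ is a scalar.

By (12), a highest weight vector would be an $h$-eigenvector in $1\otimes Y$. There is none.

By transitivity of induction, it remains to exclude $M=\operatorname{Ind}_{\mathfrak q}^{\mathfrak L}V$. In that case $V\cap T$ is nonzero. It is stable under the $x_i$, and by (12) under the $\pi_n$ with $n\ge0$. Hence it is stable under $A$ and $h$. So $V\cap T=\mathbb C[x_1,x_2,\dots]\otimes J$ for a nonzero ideal $J=(g)$ of $\mathbb C[h]$.

The vector $v=g(h)g(h+1)$ satisfies $v\in V$ and $ev\in V$. The subspace $F=V+\sum_{2\le j<q}L_{-j}V$ is stable under the $I_n$, and so under $\widehat C$. Then (12) with $n=-q$ gives $L_{-q}v\in F$. This contradicts the PBW theorem. ∎

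**Example 2: family (III) is nonempty for all $k<0$ and all $c$.** Let $X$ be the $\mathsf H[a_k^{-1}]$-module generated by a vector $v$ with
$$a_nv=0\ \ (n>k),\qquad P_nv=0\ \ (n>-k),\qquad P_{-k}v=a_k^{-2}v,$$
and with $P_0$ acting by any given scalar. It is a tensor product of Fock modules and the simple module $\mathbb C[a_k^{\pm1}]v$, so it is simple. By (6), $L_0a_k^rv\in a_k^{r-1}v+\mathbb Ca_k^rv$. Hence the chain $UI_k^rv$ is constant.

**Example 3: the socle in (III) can be proper.** Take $c=2$ and $k=-1$, and put $x_i=a_{-i}$ and $\partial_i=P_i/i$. Let $X^+$ be the $\mathsf H$-module generated by a vector $v$ with
$$a_nv=0\ \ (n\ge0),\qquad P_0v=0,\qquad x_2v=v,\qquad \partial_iv=0\ \ (i\ne2).$$
Then $X=X^+[x_1^{-1}]$ is simple over $\mathsf H[x_1^{-1}]$. By (6),
$$L_0x_1^rv=(r-2)x_1^rv+2x_1^r\partial_2v,\qquad L_{-1}x_1^rv=rx_1^{r-1}v+2x_3x_1^r\partial_2v .$$
So $x_1^{r-1}v\in Ux_1^rv$ for $r\ge1$. Therefore $\operatorname{Soc}X=Uv\subseteq X^+\subsetneq X$. On this simple module $I_{-1}$ is injective but not surjective, in contrast with family (I).
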